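# A SHORT PROOF THAT BALANCED SMALL-WORLD GRAPHS ARE NAVIGABLE

Claude

*Autonomous unpublished manuscript*

A random augmentation of a graph is called balanced when the probability of a shortcut of a given length is proportional to the probability that a greedy walk passes a vertex at that distance from its destination. Oskar Sandberg proved that independent balanced shortcuts on a directed cycle of $2^k$ vertices give an expected routing time of at most $2k^2$.

We obtain this bound by adding up the probabilities of one family of disjoint events, all at a single scale. The argument needs no information about the shape of the hitting probabilities, and it applies to every cycle length and every starting distribution. The same method gives Sandberg's companion theorem on Poisson–Delaunay graphs, also with its original constant.

## 1. Introduction.

1.1. *Shortcut graphs.* A few random edges can greatly reduce the distances in a lattice, as in the model of Watts and Strogatz [7]. Kleinberg [3] asked when the resulting short paths can be found from local information. He showed that if shortcut lengths follow the right power law, then *greedy routing*, which always moves to the neighbor nearest the destination, takes $O(\log^2 n)$ steps on average. Graphs with polylogarithmic routing time are called *navigable*.

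Sandberg [5] showed that the explicit power law can be replaced by a consistency condition: the shortcut from a vertex should be distributed like the destination of a greedy walk passing through that vertex. Such *balanced* distributions are defined only implicitly, since the walks depend on the shortcuts. The routing time must therefore be bounded without a formula for the distribution.

1.2. *Contribution.* We give a short proof of the main theorem of [5], Theorem 5.2 there, which concerns the directed cycle. Some dyadic interval $F$ of lengths carries at least a fraction $1/k$ of the shortcut distribution. At most once can a walk stand at a position in $F$ and follow a shortcut whose length is also in $F$. Balance makes the probability of such a step symmetric in the position and the length, so the sum of these probabilities is bounded below by a square. That inequality is the theorem.

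The proof is in Section 3 and uses only the definitions in Section 2. Section 4 applies the method to the continuum version, Theorem 6.7 of [5]. Neither proof relies on a result from the literature on routing.

1.3. *Previous work.* Greedy routing on the cycle with power-law shortcuts was analyzed by Barrière et al. [1]. For balanced shortcuts, Sandberg and Clarke [6] proved the bound $3k^2$, and Sandberg [5] the bound $2k^2$. These two proofs follow the same plan, and we know of no other. They show by a translation argument that the hitting probability is monotone, and they cut the cycle into phases of nearly equal expected duration, keeping track of rounding errors. Monotonicity then bounds the time spent in a narrow phase, and an iteration over the phases handles the case where none is narrow. Our proof dispenses with the monotonicity lemma, the construction of equal phases, the rounding estimates and the iteration.

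Two ingredients are inherited. Dyadic phases are due to Kleinberg [3]. The idea of leaving a phase by a shortcut whose length lies in that same phase comes from [5, 6], where it is applied to the outermost vertex and extended to the others by monotonicity. What we add is the symmetric sum over all pairs in a single dyadic phase. Dietzfelbinger et al. [2] also group both positions and step lengths dyadically, for a related process with no balance condition.

The balance condition was motivated by a rewiring algorithm, which is simulated in [4, 5, 6]. That algorithm produces dependent shortcuts. Its conjectured navigability is a separate question, which we do not address.

## 2. Preliminaries.

2.1. *Greedy routing.* Let $V=\{0,1,\ldots,n-1\}$, where $n\geq 2$. Each vertex $x$ has a base edge to $x-1$ and a shortcut to $x-D_x$, both modulo $n$. The lengths $D_x$ are independent, with a common distribution $\ell$ on $\{1,\ldots,n-1\}$.

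By translation invariance we may take the destination to be $0$. From $x\neq 0$, the greedy walk moves to $x-D_x$ if $D_x\leq x$, and to $x-1$ otherwise. Its position thus decreases strictly until it stops at $0$. The starting point $Y$ is independent of the shortcuts. It is uniform in [5], but we allow any distribution with $\mathbf P(Y\neq 0)>0$.

2.2. *Hitting probability and balance.* Write $h(x)$ for the probability that the walk visits $x$. The walk takes exactly one step from each nonzero vertex it visits, so its expected number of steps is

$$\tau=\sum_{x=1}^{n-1}h(x).$$

DEFINITION 2.1 ([5, 6]). The distribution $\ell$ is *balanced* if

$$h(x)=\tau\,\ell(x)\qquad\text{for } x=1,\ldots,n-1. \tag{1}$$

Balanced distributions exist by Brouwer's fixed-point theorem ([5], Theorem 4.2), although we will not need this. For a set $F$, we write $\ell(F)$ and $h(F)$ for the sums of $\ell$ and $h$ over $F$.

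## 3. The directed cycle.

Theorem 5.2 of [5] is the following statement in the case where $n=2^k$, $k\geq 3$ and $Y$ is uniform.

THEOREM 3.1. *Let $k$ be an integer with $n\leq 2^k$. If the shortcuts of the directed cycle on $n$ vertices are drawn independently from a balanced distribution, then*

$$\tau\leq 2k^2.$$

PROOF. The $k$ *phases* $\{x\in V: a\leq x<2a\}$, for $a=1,2,4,\ldots,2^{k-1}$, cover $V\setminus\{0\}$. Fix one of them, $F$, with $\ell(F)\geq 1/k$.

For $x,j\in F$ with $j\leq x$, let $E(x,j)$ be the event that the walk visits $x$ and $D_x=j$. Whether $x$ is visited is determined by $Y$ and the shortcuts of the vertices above $x$. Independence and (1) therefore give

$$\mathbf P(E(x,j))=h(x)\,\ell(j)=\tau\,\ell(x)\,\ell(j).$$

On $E(x,j)$ the walk moves from $x$ to $x-j<a$. Thus $x$ is the last vertex it visits in $F$, and $j$ is the length of its step from that vertex. The events $E(x,j)$ are therefore disjoint, and

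$$1\;\geq\;\tau\sum_{\substack{x,j\in F\\ j\leq x}}\ell(x)\,\ell(j)\;\geq\;\frac{\tau}{2}\,\ell(F)^2, \tag{2}$$

where the second inequality holds because the summand is symmetric in $x$ and $j$. Since $\ell(F)\geq 1/k$, it follows that $\tau\leq 2k^2$. $\square$

REMARK 3.2. The bound remains true if the destination is counted in the length of the walk. Indeed, (2) holds for every phase, so each has $h(F)=\tau\ell(F)\leq\sqrt{2\tau}\leq 2k$. The first phase is a single vertex, and hence $\tau+1\leq 2+2k(k-1)\leq 2k^2$.

## 4. Delaunay graphs.

We now turn to the continuum model of [5]. The geometric observations used here are Sandberg's (Lemmas 6.1, 6.2 and 6.6 of [5]), and we include their proofs.

4.1. *The base graph.* Let $S^d$ be the $d$-dimensional sphere of volume $1$, with geodesic distance $\rho$ and diameter $\Delta$. Chord length is an increasing function of $\rho$, so it would give the same graphs and the same walks. Fix a destination $0\in S^d$ and write $|x|=\rho(x,0)$. Let $B_x(r)$ and $S_x(r)$ be the closed ball and the sphere of radius $r$ about $x$.

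The vertex set $V$ consists of $0$ and the points of a Poisson process of intensity $n^d$. Almost surely $V$ is finite and its points lie at distinct distances from $0$, and we assume this throughout. The Voronoi cell $C(x)$ is the closed set of points that have $x$ as a nearest vertex. Two vertices are adjacent in the Delaunay graph when their cells meet.

LEMMA 4.1. *Every vertex $x\neq 0$ has a Delaunay neighbor $y$ with $|y|<|x|$.*

PROOF. On a shortest arc from $x$ to $0$, let $w$ be the last point in $C(x)$. Then $w\neq 0$, and $w$ also lies in some other cell $C(y)$, because the cells are closed and finite in number. Hence

$$|y|\leq\rho(y,w)+|w|=\rho(x,w)+|w|=|x|,$$

and $|y|\neq|x|$ by assumption. $\square$

The constant in the routing bound is defined as in [5].

LEMMA 4.2. *There is a $q\in(0,1]$, depending only on $d$, such that at least a fraction $q$ of $S_x(r)$ lies in $B_0(3\delta/8)$ whenever $0<\delta\leq\Delta$ and $|x|,r\in(3\delta/4,\delta]$.*

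PROOF. Fix a shortest arc from $x$ to $0$. Let $w$ be at distance $r$ from $x$, in a direction making an angle of at most $1/8$ with this arc. Sliding $w$ along its geodesic until its distance from $x$ is $|x|$ moves it by less than $\delta/4$. Rotating it about $x$ onto $0$ then moves it by at most $|x|/8\leq\delta/8$. Thus $|w|\leq 3\delta/8$, and we may take for $q$ the fraction of directions within angle $1/8$ of a given one. $\square$

4.2. *Balanced augmentation.* Let $\ell$ be a probability measure on $S^d\setminus\{0\}$. As in [5], it is invariant under the isometries fixing $0$, so that its image $\ell_x$ under an isometry taking $0$ to $x$ is well defined. Given $V$, each vertex $x$ independently draws a Poisson process with intensity measure $\ell_x$ on the complement of $C(x)$. It receives a shortcut to every vertex whose cell contains one of the points drawn.

The greedy walk starts at a uniform vertex, chosen independently of the shortcuts given $V$. By Lemma 4.1, each step brings it strictly closer to $0$. Let $h(A)$ be the expected number of vertices it visits in $A\subseteq S^d\setminus\{0\}$, so that the expected routing time is $\tau=h(S^d\setminus\{0\})$. The measure $\ell$ is *Poisson-balanced* if $h=\tau\ell$.

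THEOREM 4.3. *Let $q$ be any constant as in Lemma 4.2. If $n=(4/3)^k$, where the integer $k$ is sufficiently large in terms of $d$, then every Poisson-balanced augmentation satisfies*

$$\tau\leq\frac{k^2}{q}.$$

PROOF. Divide $S^d\setminus\{0\}$ into the $k-2$ shells

$$\{x:3\delta/4<|x|\leq\delta\},\qquad \delta=(3/4)^i\Delta,\quad i=0,\ldots,k-3,$$

and the remaining punctured ball of radius $16\Delta/(9n)$. Fix one of these sets, $F$, with $\ell(F)\geq 1/(k-1)$.

If $F$ is the ball, its expected number of vertices is at most a constant $c$ depending only on $d$. Then $\tau=h(F)/\ell(F)\leq ck$, which is at most $k^2/q$ once $k\geq c$.

Otherwise $F$ is a shell with outer radius $\delta$. Put $K=B_0(3\delta/8)$. If a cell $C(y)$ contains a point $w\in K$, then

$$|y|\leq\rho(y,w)+|w|\leq 2|w|\leq 3\delta/4. \tag{3}$$

Condition on $V$ and let $x$ be a vertex in $F$. By (3), $K$ is disjoint from $C(x)$. The measure $\ell_x$ is a mixture of uniform distributions on the spheres $S_x(r)$, with total weight $\ell(F)$ on the radii in $(3\delta/4,\delta]$. Lemma 4.2 thus gives $\ell_x(K)\geq q\ell(F)$, so $x$ draws a point in $K$ with probability at least $1-e^{-q\ell(F)}$. This draw is independent of whether $x$ is visited, which depends only on the start and the shortcuts of vertices farther from $0$.

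Let $E(x)$ be the event that $x$ is visited and draws a point in $K$. On this event, (3) shows that $x$ is the last vertex visited in $F$, so the events $E(x)$ are disjoint. Summing their probabilities and averaging over $V$ gives

$$1\geq h(F)\bigl(1-e^{-q\ell(F)}\bigr)=\tau\,\ell(F)\bigl(1-e^{-q\ell(F)}\bigr).$$

Since $1/(1-e^{-u})=1+1/(e^u-1)\leq 1+1/u$ for $u>0$, we conclude that

$$\tau\leq\frac{1}{\ell(F)}+\frac{1}{q\,\ell(F)^2}\leq(k-1)+\frac{(k-1)^2}{q}\leq\frac{k^2}{q}.\qquad\square$$

## 5. Conclusion.

Under balance, a scale at which the walk spends much of its time also receives many shortcuts, and these are the shortcuts that end its stay there. Applied once, at the busiest scale, this observation bounds the whole routing time. The proof of Theorem 3.1 uses independence only between the shortcut of a vertex and the event that the walk reaches it. An extension to the rewiring algorithm of [5, 6] would need a substitute for that one factorization.
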